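\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\cst}{\textup{C}^*}
\newcommand{\id}{\operatorname{id}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\flip}{\operatorname{flip}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tens}{\otimes}
\newcommand{\Tens}{\boxtimes}
\newcommand{\Ahat}{{\widehat A}}
\newcommand{\Deltahat}{{\widehat\Delta}}
\newcommand{\pihat}{{\widehat\pi}}
\newcommand{\At}{{\widetilde A}}
\newcommand{\Wt}{{\widetilde W}}
\newcommand{\Rt}{{\widetilde R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Kom}{{\mathcal K}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

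\title{Arbitrary monoidal structures on categories of $\cst$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cst_G$ be the category of separable $\cst$-algebras acted upon by a locally compact quantum group $G$. Woronowicz proved that unitary $R$-matrices classify those monoidal structures on $\cst_G$ which are crossed products, preserve injective morphisms and reduce to the minimal tensor product for trivial actions. We obtain the $R$-matrix without any of these three properties. Every monoidal structure with unit $\CC$ in which products of non-zero algebras are non-zero determines a unitary $R$-matrix and has the corresponding braided tensor product as a canonical subquotient. Each of the last two properties alone forces $G$ to be quasitriangular, while the first one does not. The classification holds with the third property deleted. The main new fact is that $G$-invariant elements of one factor commute with the other factor in every monoidal structure with unit $\CC$.
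\end{abstract}

\maketitle

\section{Introduction}

Observables of independent quantum systems commute, which is why such systems are joined by a tensor product. One may ask whether this commutation has to be postulated, or whether it follows from the mere existence of a functorial rule for joining systems. For unital $\cst$-algebras it has to be postulated, because the free product is such a rule. We shall see that the answer changes when non-unital algebras, with morphisms into multiplier algebras, are admitted.

Suppose now that the systems carry an action of a locally compact quantum group $G$. They form a category $\cst_G$, and a rule for joining them is a monoidal structure $\Tens$ on this category. The factors of $X\Tens Y$ can no longer be expected to commute. In the known constructions their failure to commute is governed by a unitary $R$-matrix.

An example for $G=\mathbb R$ is worked out in \cite{Row}. Nest and Voigt \cite{NV} treated Drinfeld doubles. Meyer, Roy and Woronowicz \cite{MRW1,MRW2} associated a monoidal structure $\Tens_R$ with any unitary $R$-matrix $R$. A maximal version is due to Roy and Timmermann \cite{RT}, and a von Neumann algebraic version to De Commer and Krajczok \cite{DCK}. In all these papers the $R$-matrix is given in advance.

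The converse problem was taken up by Woronowicz \cite{W}, whose result is, to our knowledge, the strongest one available. He assumed that $X\Tens Y$ is a crossed product of $X$ and $Y$ (Property 1), that $\Tens$ preserves injectivity of morphisms (Property 2), and that $\Tens$ is the minimal tensor product when one of the actions is trivial (Property 3). He proved that the structures with these three properties are exactly the $\Tens_R$. His construction of $R$ relies on Properties 2 and 3 together.

We show that the $R$-matrix exists without any of the three properties. It is enough that $\Tens$ has no zero divisors, that is, $X\Tens Y\neq0$ for $X,Y\neq0$. Thus \emph{the category of non-zero $\cst$-algebras with an action of $G$ admits a monoidal structure with unit $\CC$ if and only if $G$ is quasitriangular}. Property 2 excludes zero divisors, so it suffices for quasitriangularity. Property 3 does not exclude them, but it suffices as well. Property 1 does not suffice. We also show that every structure without zero divisors contains a crossed product of its factors which maps onto $X\Tens_RY$. It follows that Properties 1 and 2 already characterise the structures $\Tens_R$.

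Sections \ref{SecNot}--\ref{SecMon} fix the notation and collect what we need about quantum groups, actions and monoidal structures. The main results, Theorems \ref{main} and \ref{compare}, are formulated in Section \ref{SecMain}.

Section \ref{SecComm} contains the principal new step. In \cite{W} the commutation of invariant elements with the other factor is an assumption, equivalent to Property 3 in the presence of the other two properties. We derive it from functoriality and the unit axiom. The proof uses the separability of the algebras twice: to show that every functor on $\cst_G$ is continuous, and to obtain an estimate which is uniform over an unbounded family of automorphisms of $C_0([0,\infty))$.

Two further statements are proved in Section \ref{SecAux}. The first is a non-vanishing result; under Property 3 it comes from the failure of exactness of the minimal tensor product. The second is a criterion for a multiplier to be a scalar. It replaces \cite[Proposition 8.2]{W}, whose proof needs Properties 2 and 3. With these tools the commutator method of \cite[Section 9]{W} produces the $R$-matrix in Section \ref{SecProof}.

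In Section \ref{SecCompare} we compare $\Tens$ with $\Tens_R$. The examples of Section \ref{SecEx} show that the remaining assumptions cannot simply be dropped, with one exception which we leave open. Section \ref{SecLeft} deals with left actions.

\section{Notation}
\label{SecNot}

We keep the conventions of \cite{W}. For subsets $T,Z$ of a $\cst$-algebra, $TZ$ is the closed linear span of the products $tz$. The objects of the category $\cst$ are \emph{separable} $\cst$-algebras, the zero algebra included. The set $\Mor(X,Y)$ consists of the $^*$-homomorphisms $\varphi:X\to\M(Y)$ with $\varphi(X)Y=Y$. Such a $\varphi$ extends to $\M(X)$. The extension is strictly continuous on bounded sets, and it is injective if $\varphi$ is. We write $\I$ for the unit of a multiplier algebra and $1_X$ for the unique element of $\Mor(\CC,X)$.

If $\varphi\in\Mor(X,Y)$ has a right inverse $\psi\in\Mor(Y,X)$, then
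\begin{equation}\label{split}
\varphi(X)=\varphi(\psi(Y)X)=Y\varphi(X)=Y.
\end{equation}

We write $\varphi_m\to\varphi$ in $\Mor(X,Y)$ if $\varphi_m(x)y\to\varphi(x)y$ for all $x\in X$, $y\in Y$. It is enough to test this on countable dense sets, so $\Mor(X,Y)$ is a separable metrisable space. If $\varphi_m\to\varphi$, then $\varphi_m(w)\to\varphi(w)$ strictly for every $w\in\M(X)$. Indeed, the vectors $\varphi(x)y$ span a dense subspace of $Y$, and
\[
\varphi_m(w)\varphi(x)y=\varphi_m(wx)y+\varphi_m(w)\bigl(\varphi(x)y-\varphi_m(x)y\bigr)\longrightarrow\varphi(w)\varphi(x)y.
\]

The symbol $\tens$ denotes the minimal tensor product. Representations are non-degenerate and act on separable Hilbert spaces. The algebra of compact operators on $H$ is $\Kom(H)$, and $K=\Kom(\ell^2)$. Every representation of $K\tens X$ has the form $\id\tens j$ on $\ell^2\tens L$, where $j$ is a representation of $X$ on $L$. The commutant of $K\tens\I$ is then $\I\tens B(L)$.

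\section{Locally compact quantum groups}

Let $G=(A,\Delta)$ be a locally compact quantum group given by a manageable multiplicative unitary \cite{W96}. Let $(\Ahat,\Deltahat)$ be its dual and $V\in\M(\Ahat\tens A)$ the bicharacter:
\[
(\id\tens\Delta)V=V_{12}V_{13},\qquad(\Deltahat\tens\id)V=V_{23}V_{13}.
\]
We use three known facts. There are representations $\pi$ of $A$ and $\pihat$ of $\Ahat$ on one Hilbert space (a Heisenberg pair), with $\pi$ faithful, such that
\begin{equation}\label{Heis}
(\pi\tens\id)\Delta(a)=V_{\pihat2}\,(\pi(a)\tens\I)\,V_{\pihat2}^*,\qquad V_{\pihat2}=(\pihat\tens\id)V.
\end{equation}
There are representations $\pi'$ of $A$ and $\pihat'$ of $\Ahat$ on one Hilbert space $H'\neq0$ (an anti-Heisenberg pair) such that
\begin{equation}\label{antiHeis}
(\pi'\tens\id)\flip\Delta(a)=V_{\pihat'2}^*\,(\pi'(a)\tens\I)\,V_{\pihat'2}.
\end{equation}
For both pairs see \cite[Section 3]{MRW1}. Finally, if $a\in\M(A)$ and $\Delta(a)=\I\tens a$, then $a$ is a scalar \cite[Section 2]{MRW0}.

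\begin{Def}
A unitary $R$-matrix is a unitary $R\in\M(\Ahat\tens\Ahat)$ such that
\begin{equation}\label{R}
\begin{gathered}
(\id\tens\Deltahat)R=R_{12}R_{13},\qquad(\Deltahat\tens\id)R=R_{23}R_{13},\\
R_{12}V_{13}V_{23}=V_{23}V_{13}R_{12}.
\end{gathered}
\end{equation}
If one exists, $G$ is called quasitriangular.
\end{Def}

\section{Actions of $G$ on $\cst$-algebras}

An action of $G$ on $X$ is an injective $\rho^X\in\Mor(X,X\tens A)$ which satisfies $(\rho^X\tens\id)\rho^X=(\id\tens\Delta)\rho^X$ and the Podle\'s condition $\rho^X(X)(\I\tens A)=X\tens A$. Algebras with an action are the objects of $\cst_G$. The set $\Mor_G(X,Y)$ of $G$-morphisms consists of those $\varphi\in\Mor(X,Y)$ for which $\rho^Y\varphi=(\varphi\tens\id)\rho^X$.

An element $x\in\M(X)$ is \emph{invariant} if $\rho^X(x)=x\tens\I$. The action is \emph{trivial} if all elements are invariant. We say that the last leg of $w\in\M(B\tens X)$ is invariant if $(\id\tens\rho^X)w=w\tens\I$. In this case all slices $(\omega\tens\id)w$, $\omega\in B^*$, are invariant.

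\medskip\noindent{\bf Examples}

1. The algebra $A$ with the action $\Delta$ is an object of $\cst_G$.

2. For $B\in\cst$ and $X\in\cst_G$ we give $B\tens X$ the action $\id\tens\rho^X$. We put
\[
W=K\tens A.
\]
If $\sigma$ is a representation of $X\in\cst_G$ on $\ell^2$, then $(\sigma\tens\id)\rho^X\in\Mor_G(X,W)$.

3. For $X\in\cst_G$ let $\widetilde X=X\oplus\CC$, with the trivial action on $\CC$. We regard $\M(X)$ as a direct summand of $\M(\widetilde X)$ and denote its unit by $p$. It is an invariant central projection. Both coordinate projections of $\widetilde X$ are $G$-morphisms.

4. Let $X\in\cst_G$ and let $Z\subset\M(X)$ be a separable $\cst$-subalgebra such that $ZX=X$ and $\rho^X(Z)(\I\tens A)=Z\tens A$. Then $\rho^X$ restricts to an action on $Z$, and the inclusion is a $G$-morphism.

\medskip
The second part of the next proposition extends \cite[Proposition 4.1]{W}.

\begin{Prop}\label{absorb}
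Let $X\in\cst_G$, $Q\neq0$ and $j\in\Mor(A,Q)$.
\begin{enumerate}
\item The morphism $(\id\tens j)\rho^X$ is injective.
\item Let $e\in\M(X)$ be a non-zero invariant projection, $u\in\M(X)$ and $q\in\M(Q)$. If $(\id\tens j)\rho^X(u)=e\tens q$, then $u\in\CC e$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $\rho_j=(\id\tens j)\rho^X$, $\rho_\pi=(\id\tens\pi)\rho^X$ and $S=\I\tens(\pihat\tens j)V$. By \eqref{Heis}, for any $u\in\M(X)$,
\[
(\rho_\pi\tens\id)\rho_j(u)=S\,(\rho_\pi(u)\tens\I)\,S^*.
\]
This proves (1), because $\rho_\pi$ is injective.

In the situation of (2) the left hand side is $e\tens\I\tens q$. Hence $\rho_\pi(u)\tens\I=e\tens y$ for some $y$. Take a state $\omega$ of $X$ with $\omega(e)=1$ and put $a=(\omega\tens\id)\rho^X(u)$. Applying $\omega$ to the first leg gives $y=\pi(a)\tens\I$, so $\rho^X(u)=e\tens a$. Coassociativity now yields $e\tens\Delta(a)=e\tens\I\tens a$. Therefore $a=\lambda\I$ with $\lambda\in\CC$, and $\rho^X(u)=\rho^X(\lambda e)$.
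\end{proof}

\section{Monoidal structures}
\label{SecMon}

\begin{Def}
By a monoidal structure on $\cst_G$ we mean a functor $\Tens:\cst_G\times\cst_G\to\cst_G$, together with associativity and unit constraints, which makes $\cst_G$ a monoidal category with unit object $\CC$.
\end{Def}

No linearity or continuity is required. By the coherence theorem \cite{ML} we may omit the constraints from the notation. The strict structures of \cite{W} are a special case.

For $X,Y\in\cst_G$ we have $G$-morphisms
\[
\alpha^{XY}=\id_X\Tens1_Y:X\to X\Tens Y,\qquad\beta^{XY}=1_X\Tens\id_Y:Y\to X\Tens Y.
\]
We drop the superscripts when they are clear from the context. Since $\varphi\circ1_X=1_{X'}$ for any $\varphi\in\Mor_G(X,X')$, these morphisms are natural:
\begin{equation}\label{nat}
(\varphi\Tens\psi)\circ\alpha=\alpha\circ\varphi,\qquad(\varphi\Tens\psi)\circ\beta=\beta\circ\psi.
\end{equation}
More generally, we put
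\[
\iota_k=1\Tens\dots\Tens\id\Tens\dots\Tens1:X_k\longrightarrow X_1\Tens\dots\Tens X_n.
\]
If the product is bracketed as $(X_1\Tens\dots\Tens X_l)\Tens(X_{l+1}\Tens\dots\Tens X_n)$, then $\iota_k$ factors through $\alpha$ for $k\leq l$ and through $\beta$ for $k>l$.

\section{Monoidal structures and $R$-matrices}
\label{SecMain}

These are the conditions imposed in \cite{W}.

\medskip
{\bf Property 1:} $X\Tens Y=\alpha(X)\beta(Y)$ for all $X,Y\in\cst_G$.

\smallskip
{\bf Property 2:} If $\varphi$ and $\psi$ are injective, then so is $\varphi\Tens\psi$.

\smallskip
{\bf Property 3:} If the action on $X$ or on $Y$ is trivial, then there is an isomorphism $X\Tens Y\cong X\tens Y$ which carries $\alpha(x)$ to $x\tens\I$ and $\beta(y)$ to $\I\tens y$.

\medskip
We say that $\Tens$ \emph{has no zero divisors} if $X\Tens Y\neq0$ whenever $X\neq0$ and $Y\neq0$. This is Property 2 for the morphisms $1_X$ and $1_Y$ only.

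For morphisms $j_1,j_2$ defined on $A$ we write $V_{1j_1}=[(\id\tens j_1)V]_{13}$ and $V_{2j_2}=[(\id\tens j_2)V]_{23}$. The relation which links $\Tens$ with an $R$-matrix is
\begin{equation}\label{RH}
V_{1\alpha}V_{2\beta}=V_{2\beta}V_{1\alpha}R_{12}\qquad\text{in }\M(\Ahat\tens\Ahat\tens(A\Tens A)).
\end{equation}
We quote the following from \cite[Sections 3 and 4]{MRW1} and \cite[Section 4]{MRW2}; see also \cite[Theorem 7.1]{W}.

\begin{Thm}[Meyer, Roy, Woronowicz]\label{MRW}
For every unitary $R$-matrix $R$ there is a monoidal structure $\Tens_R$ on $\cst_G$, with natural morphisms $\alpha_R,\beta_R$, which has Properties 1, 2 and 3 and satisfies \eqref{RH}. If $j_1,j_2$ are representations of $A$ on $L\neq0$ with $V_{1j_1}V_{2j_2}=V_{2j_2}V_{1j_1}R_{12}$, then there is an injective morphism $X\Tens_RY\to X\tens Y\tens\Kom(L)$ such that
\[
\alpha_R(x)\mapsto[(\id\tens j_1)\rho^X(x)]_{13},\qquad\beta_R(y)\mapsto[(\id\tens j_2)\rho^Y(y)]_{23}.
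\]
\end{Thm}

Under Property 3 alone the algebra $A\Tens A$ may be zero (Section \ref{SecEx}), and then \eqref{RH} says nothing. We therefore work with $\At=A\oplus\CC$ and with the partial isometry $U=V\oplus0\in\M(\Ahat\tens\At)$. The symbols $U_{1\alpha}$ and $U_{2\beta}$ are defined like $V_{1\alpha}$ and $V_{2\beta}$.

\begin{Thm}\label{main}
Let $\Tens$ be a monoidal structure on $\cst_G$. Assume either that $\Tens$ has no zero divisors, or that it has Property 3. Then there is a unique unitary $R$-matrix $R$ such that
\begin{equation}\label{RU}
U_{1\alpha}U_{2\beta}=U_{2\beta}U_{1\alpha}R_{12}\qquad\text{in }\M(\Ahat\tens\Ahat\tens(\At\Tens\At)).
\end{equation}
It satisfies \eqref{RH}. If there are no zero divisors, then \eqref{RH} also determines $R$.
\end{Thm}

\begin{Cor}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item $G$ is quasitriangular.
\item The full subcategory of non-zero objects of $\cst_G$ admits a monoidal structure with unit $\CC$.
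\item $\cst_G$ admits a monoidal structure with Property 2.
\item $\cst_G$ admits a monoidal structure with Property 3.
\end{enumerate}
\end{Cor}

\begin{proof}
By Theorem \ref{MRW}, (1) implies the other statements. A structure as in (2) extends to $\cst_G$ by $X\Tens0=0\Tens X=0$, because $\Mor(X,0)$ has one element and $\Mor(0,Y)$ is empty for $Y\neq0$. The extension has no zero divisors. So each of (2), (3), (4) implies (1) by Theorem \ref{main}.
\end{proof}

\begin{Thm}\label{compare}
Let $\Tens$ be a monoidal structure on $\cst_G$ without zero divisors, let $R$ be its $R$-matrix and let $X,Y\in\cst_G$.
\begin{enumerate}
\item The space $X\boxdot Y=\alpha(X)\beta(Y)$ is a $\cst$-subalgebra of $\M(X\Tens Y)$.
\item There is a unique surjective $^*$-homomorphism $\Phi^{XY}:X\boxdot Y\to X\Tens_RY$ which sends $\alpha(x)\beta(y)$ to $\alpha_R(x)\beta_R(y)$.
\item If $\Tens$ has Property 2, then $\Phi^{XY}$ is an isomorphism.
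\item If $\Tens$ has Property 1, then $\Phi$ is a natural mapping from $\Tens$ to $\Tens_R$. It carries $\alpha,\beta$ to $\alpha_R,\beta_R$ and is compatible with the associativity and unit constraints.
\end{enumerate}
\end{Thm}

Let us call two monoidal structures equivalent if there is a natural isomorphism between them which respects $\alpha$ and $\beta$.

\begin{Cor}\label{bij}
The map $R\mapsto\Tens_R$ is a bijection from the unitary $R$-matrices onto the equivalence classes of monoidal structures with Properties 1 and 2. In particular, these two properties imply Property 3.
\end{Cor}

\begin{proof}
Surjectivity follows from (3) and (4) of Theorem \ref{compare}. An equivalence preserves \eqref{RH}, and this relation determines $R$.
\end{proof}

\noindent{\bf Plan of the proof of Theorem \ref{main}.}
As in \cite{W}, we consider the commutator of $U_{1\alpha}$ and $U_{2\beta}$, and we must show that its last leg is trivial. Proposition \ref{comm} will imply that this leg does not change when it is moved from the first two to the last two factors of $\At\Tens\At\Tens\At\Tens\At$. Propositions \ref{nonzero} and \ref{scalar} show that only scalars behave in this way.

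\section{Commutation of invariant elements}
\label{SecComm}

We shall prove two propositions. The first is akin to automatic continuity theorems for homomorphisms of topological groups \cite{Ros}, but its proof is elementary.

\begin{Prop}\label{cont}
Let $F:\cst_G\to\cst$ be any functor and $\psi_m,\psi\in\Mor_G(X,Y)$. If $\psi_m\to\psi$, then $F(\psi_m)\to F(\psi)$.
\end{Prop}

\begin{Prop}\label{comm}
Let $\Tens$ be any monoidal structure on $\cst_G$, and let $X,Y\in\cst_G$, $x\in\M(X)$, $y\in\M(Y)$. If $x$ or $y$ is invariant, then $\alpha(x)$ commutes with $\beta(y)$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{cont}]
Let $T$ be the Cantor set and let $\ev_t\in\Mor_G(C(T)\tens Y,Y)$ be the evaluation at $t\in T$. The pairs $(t,F(\ev_t))$ form an uncountable subset of the separable metrisable space $T\times\Mor(F(C(T)\tens Y),F(Y))$. Such a subset has a non-isolated point. So there are pairwise distinct points $t_1,t_2,\dots,t_\infty$ of $T$ with
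\[
t_m\to t_\infty,\qquad F(\ev_{t_m})\to F(\ev_{t_\infty}).
\]
Every non-empty closed subset of $T$ is a retract of $T$. Let $r$ be a retraction onto $\{t_1,t_2,\dots,t_\infty\}$ and put $\psi_\infty=\psi$. For $x\in X$ define
\[
\Psi(x)(t)=\psi_m(x)\quad\text{if }r(t)=t_m,\qquad m=1,2,\dots,\infty.
\]
This is a bounded strictly continuous function from $T$ to $\M(Y)$, hence a multiplier of $C(T)\tens Y$. The space $\Psi(X)(C(T)\tens Y)$ is a closed $C(T)$-submodule whose values at each point are dense in $Y$, so it equals $C(T)\tens Y$. Equivariance can be checked at each point of $T$. Thus $\Psi$ is a $G$-morphism and $\psi_m=\ev_{t_m}\circ\Psi$. Since convergence of morphisms extends to multipliers,
\[
F(\psi_m)=F(\ev_{t_m})\circ F(\Psi)\longrightarrow F(\ev_{t_\infty})\circ F(\Psi)=F(\psi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{comm}]
The two cases are symmetric, so let $x$ be invariant. We may assume that $X,Y\neq0$, that $x=x^*$ and, by strict continuity, that $y\in Y$ and $\|y\|\leq1$. Let $S$ be the spectrum of $x$. The functional calculus is a $G$-morphism from $C(S)$, with the trivial action, to $X$. By \eqref{nat} we may therefore assume that $X=C(S)$. We shall prove that
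\begin{equation}\label{fyg}
\alpha(f)\beta(y)\alpha(g)=0
\end{equation}
for all $f,g\in C(S)$ of norm at most one with disjoint supports.

\medskip\noindent{\it Step 1. Two auxiliary algebras.}
Let $E=C_0([0,\infty))$ with the trivial action, and let
\[
Y'=\CC\I+c_0\tens Y\subset\M(c_0\tens Y).
\]
This is an object of $\cst_G$ by Example 4. Define $\psi_m\in\Mor_G(Y',Y)$ and $\varepsilon\in\Mor_G(Y',\CC)$ by
\[
\psi_m(\lambda\I+(y_k))=\lambda\I+y_m,\qquad\varepsilon(\lambda\I+(y_k))=\lambda.
\]
Then $\psi_m\to1_Y\circ\varepsilon$. Choose $v\in E$ with $v(0)=1$. The morphism $\id\Tens\varepsilon:E\Tens Y'\to E$ has the right inverse $\alpha$. By \eqref{split} there is $z\in E\Tens Y'$ with $(\id\Tens\varepsilon)(z)=v$. Proposition \ref{cont}, applied to the functor $E\Tens\,\cdot\,$, gives
\begin{equation}\label{limit}
(\id\Tens\psi_m)(z)\longrightarrow\alpha^{EY}(v)\qquad\text{strictly.}
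\end{equation}

\medskip\noindent{\it Step 2. An unbounded family of automorphisms which hardly move $z$ apart.}
Let $\NN=\{1,2,\dots\}$. For $s\in\NN^{\NN}$ let $\tau_s$ be the homeomorphism of $[0,\infty)$ which is affine on each interval $[k-1,k]$ and satisfies $\tau_s(0)=0$, $\tau_s(k)=s_1+\dots+s_k$. Let $\theta_s$ be the automorphism $w\mapsto w\circ\tau_s$ of $E$. By \eqref{split}, $(\theta_s\Tens\id)(z)$ belongs to the separable algebra $E\Tens Y'$. Fix $\delta>0$ and a dense sequence $(z_k)$ in this algebra. The sets
\[
P_k=\{s\in\NN^{\NN}:\|(\theta_s\Tens\id)(z)-z_k\|<\delta\}
\]
cover $\NN^{\NN}$. For some $k$ the set $\{s_k:s\in P_k\}$ is unbounded. Otherwise we could choose $s$ with $s_k$ outside this set for every $k$, and $s$ would lie in no $P_k$. We fix such a $k$. Then $\tau_s(k)$ is unbounded as $s$ runs over $P_k$.

Choose a continuous $h:S\to[0,k]$ equal to $0$ on $\supp g$ and to $k$ on $\supp f$. Define $\varphi\in\Mor_G(E,X)$ by $\varphi(w)=w\circ h$, and put $\varphi_s=\varphi\circ\theta_s$. For $w\in E$ we have
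\begin{equation}\label{values}
f\varphi_s(w)=w(\tau_s(k))\,f,\qquad\varphi_s(w)g=w(0)\,g.
\end{equation}
Put $z_{s,m}=(\varphi_s\Tens\psi_m)(z)=(\varphi\Tens\psi_m)(\theta_s\Tens\id)(z)$. Then
\begin{equation}\label{unif}
\|z_{s,m}-z_{s',m}\|\leq2\delta\qquad\text{for all }s,s'\in P_k\text{ and all }m.
\end{equation}

\medskip\noindent{\it Step 3. The estimate.}
Fix $s'\in P_k$. For a given $m$ choose $y'\in Y'$ with $\psi_m(y')=y$. Let $(v_n)$ be an approximate unit of $E$ with $v_n=0$ on $[n,\infty)$. Since $\beta(y')z$ lies in $E\Tens Y'$ and $\alpha$ is non-degenerate,
\[
d_n=(\I-\alpha(v_n))\beta(y')z\longrightarrow0\qquad\text{in norm.}
\]
For each $n$ there is $s\in P_k$ with $\tau_s(k)\geq n$. For this $s$ we have $f\varphi_s(v_n)=0$ by \eqref{values}, and \eqref{nat} gives
\[
\alpha(f)\beta(y)z_{s,m}=\alpha(f)\,(\varphi_s\Tens\psi_m)(d_n).
\]
Together with \eqref{unif} this shows that $\|\alpha(f)\beta(y)z_{s',m}\|\leq2\delta+\|d_n\|$. Letting $n\to\infty$ we obtain
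\[
\|\alpha(f)\beta(y)z_{s',m}\|\leq2\delta\qquad\text{for every }m.
\]
Now let $m\to\infty$. By \eqref{limit}, $z_{s',m}\to\alpha(\varphi_{s'}(v))$ strictly, so the same bound holds for $\alpha(f)\beta(y)\alpha(\varphi_{s'}(v))$. We multiply by $\alpha(g)$ on the right and use \eqref{values} to get $\|\alpha(f)\beta(y)\alpha(g)\|\leq2\delta$. As $\delta$ was arbitrary, \eqref{fyg} follows.

\medskip\noindent{\it Step 4. Conclusion.}
Represent $X\Tens Y$ faithfully, and let $\mathsf P$ be the spectral measure of the representation $\alpha$ of $C(S)$. By \eqref{fyg}, $\mathsf P(C_1)\beta(y)\mathsf P(C_2)=0$ for disjoint compact sets $C_1,C_2$. By regularity the same holds for disjoint Borel sets. Hence $\beta(y)$ commutes with $\mathsf P$, and so with $\alpha(x)$.
\end{proof}

Associativity was not used in this proof. By slicing we obtain the following form of the proposition. Let $w\in\M(B\tens X)$ and $w'\in\M(B'\tens Y)$. If the last leg of $w$ or of $w'$ is invariant, then $[(\id\tens\alpha)w]_{13}$ commutes with $[(\id\tens\beta)w']_{23}$.

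\section{Auxiliary statements}
\label{SecAux}

By Proposition \ref{comm}, $\alpha(p)\beta(p)\in\M(\widetilde X\Tens\widetilde Y)$ is a projection. It is invariant and commutes with $\alpha(\widetilde X)$ and $\beta(\widetilde Y)$. The assumptions of Theorem \ref{main} will enter only through the condition
\begin{equation}\label{N}
\alpha(p)\beta(p)\neq0\qquad\text{in }\M(\Wt\Tens\Wt).
\end{equation}

\begin{Prop}\label{nonzero}
If $\Tens$ has no zero divisors or has Property 3, then \eqref{N} holds.
\end{Prop}

\begin{Prop}\label{scalar}
Assume \eqref{N}. Let $Z\in\cst_G$, $\chi\in\Mor_G(Z,\CC)$, and let $e\in\M(Z)$ be a non-zero invariant projection with $\chi(e)=0$. If $u\in e\M(Z)e$ satisfies
\begin{equation}\label{uu}
\alpha^{ZZ}(u)\beta^{ZZ}(e)=\alpha^{ZZ}(e)\beta^{ZZ}(u),
\end{equation}
then $u\in\CC e$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{nonzero}]
The projection $\Wt\to W$ induces a morphism $\Wt\Tens\Wt\to W\Tens W$ which sends $\alpha(p)\beta(p)$ to $\I$. This settles the case without zero divisors. From now on we assume Property 3.

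\medskip\noindent{\it Step 1. A non-exact sequence.}
Let $B_\infty=\prod_nM_n(\CC)$ and let $B_0$ be the ideal of sequences tending to zero. Let $X$ be the full $\cst$-algebra of the free group on two generators, with the trivial action. It is not exact \cite{Was}. By Kirchberg's criterion \cite{Kir}, this means that the canonical map $(X\tens B_\infty)/(X\tens B_0)\to X\tens(B_\infty/B_0)$ is not injective. So there is a finite sum $z=\sum_ix_i\tens b_i\in X\tens B_\infty$, with components $z(n)\in X\tens M_n(\CC)$, such that
\begin{equation}\label{nonexact}
\Bigl\|\sum_ix_i\tens[b_i]\Bigr\|_{X\tens(B_\infty/B_0)}<\limsup_n\|z(n)\|.
\end{equation}
Let $B$ be the $\cst$-algebra generated by $B_0$, $\I$ and the $b_i$. The left hand side of \eqref{nonexact} may be computed in $X\tens(B/B_0)$.

\medskip\noindent{\it Step 2. An action which is trivial at infinity.}
There are positive contractions $e_n\in W$ such that
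\begin{equation}\label{quasi}
\|e_n\|\to1,\qquad\|(\rho^W(e_n)-e_n\tens\I)(\I\tens a)\|\to0\quad(a\in A).
\end{equation}
This is the usual convexity argument, cf.\ \cite{BS}. Take an increasing approximate unit $(u_k)$ of $W$ and a strictly positive $a_0\in A$. The bounded sequence $(\rho^W(u_k)-u_k\tens\I)(\I\tens a_0)$ lies in $W\tens A$ and tends to zero strictly, hence weakly. By Mazur's theorem we can choose convex combinations $e_n$ of the $u_k$, $k\geq n$, for which \eqref{quasi} holds with $a=a_0$, and hence with every $a$.

Let $J=B_0\tens W\in\cst_G$. We regard $B$ as a subalgebra of $\M(J)$ and put $h=(\I\tens e_n)_n\in\M(J)$. This element commutes with $B$. Let $Y\subset\M(J)$ be the $\cst$-algebra generated by $J$ and $\{bh:b\in B\}$. Then $B\subset\M(Y)$. The elements $y\in\M(J)$ such that
\begin{equation}\label{asy}
(\rho^J(y)-y\tens\I)(\I\tens A)\subset J\tens A
\end{equation}
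form a closed subalgebra. It contains $J$, $B$ and, by \eqref{quasi}, also $h$. So \eqref{asy} holds on $Y$. Since $\rho^J(J)(\I\tens A)=J\tens A$, it follows that $\rho^J(Y)(\I\tens A)=Y\tens A$. Thus $Y\in\cst_G$.

Give $Q=(X\tens Y)/(X\tens J)$ the trivial action. By \eqref{asy} the quotient map $q:X\tens Y\to Q$ is a $G$-morphism. Viewing $z$ as a multiplier of $X\tens Y$, we have
\begin{equation}\label{lower}
\|q(z)\|\geq\|q(z(\I\tens h))\|\geq\limsup_n\|z(n)\tens e_n\|=\limsup_n\|z(n)\|.
\end{equation}

\medskip\noindent{\it Step 3. Two ways of bracketing.}
Suppose that \eqref{N} fails. Let $p_n\in B$ be the unit of the $n$-th matrix algebra. Then $p_nY=M_n(\CC)\tens W$, so
\[
(w,\lambda)\longmapsto p_n\tens w+\lambda(\I-p_n)
\]
is a $G$-morphism from $\Wt$ to $Y$. It sends $p$ to $p_n$. By \eqref{nat}, $\alpha(p_n)\beta(p)=0$ in $\M(Y\Tens\Wt)$. By Proposition \ref{comm}, $b\mapsto\alpha(b)\beta(p)$ is a $^*$-homomorphism from $B$ to $\M(Y\Tens\Wt)$. We have just seen that it vanishes on $B_0$. Consider
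\[
\zeta=\sum_i\iota_1(x_i)\,\iota_2(b_i)\,\iota_3(p)\in\M(X\Tens Y\Tens\Wt).
\]
By Property 3, $X\Tens(Y\Tens\Wt)=X\tens(Y\Tens\Wt)$, and here $\zeta=\sum_ix_i\tens\alpha(b_i)\beta(p)$. So $\|\zeta\|$ is at most the left hand side of \eqref{nonexact}.

On the other hand, Property 3 identifies $X\Tens Y$ with $X\tens Y$, and the identification is equivariant because $\alpha$ and $\beta$ are. It also identifies $Q\Tens\Wt$ with $Q\tens\Wt$. The morphism $q\Tens\id$ sends $\zeta$ to $q(z)\tens p$. By \eqref{lower}, $\|\zeta\|$ is at least the right hand side of \eqref{nonexact}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{scalar}]
Let $\sigma$ be a faithful representation of $Z$ on $\ell^2$ and put
\[
\kappa=(\sigma\tens\id)\rho^Z\oplus\chi\in\Mor_G(Z,\Wt).
\]
Since $\chi(e)=\chi(u)=0$, the elements $\kappa(e)=\sigma(e)\tens\I$ and $\kappa(u)=(\sigma\tens\id)\rho^Z(u)$ lie in $\M(W)$. Applying $\kappa\Tens\kappa$ to \eqref{uu} we get
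\begin{equation}\label{kk}
\alpha(\kappa(u))\,\beta(\kappa(e))=\alpha(\kappa(e))\,\beta(\kappa(u))\qquad\text{in }\M(\Wt\Tens\Wt).
\end{equation}

We represent $\Wt\Tens\Wt$ faithfully. All commutation statements below come from Proposition \ref{comm}. The map $k\mapsto\alpha(p)\beta(k\tens\I)$ is a $^*$-homomorphism on $\M(K)$. By \eqref{N} and strict continuity it is non-zero on $K$, hence injective on $K$. Since $\sigma(e)$ dominates a rank one projection, the projection $\alpha(p)\beta(\kappa(e))$ is non-zero. Let $\mathcal L$ be its range.

This projection commutes with $\alpha(W)$, and $\alpha(p)$ is the identity on $\mathcal L$. So $\alpha$ restricts to a representation of $W=K\tens A$ on $\mathcal L$. We may write it as $\id\tens j$ on $\mathcal L=\ell^2\tens L$, where $j$ is a representation of $A$ on $L\neq0$. The operator $\beta(\kappa(u))$ commutes with $\alpha(p)$, with $\beta(\kappa(e))$ and with $\alpha(K\tens\I)$. Hence it restricts to an operator $\I\tens q$ on $\mathcal L$. On $\mathcal L$, equation \eqref{kk} reads
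\[
(\sigma\tens j)\rho^Z(u)=\sigma(e)\tens q.
\]
As $\sigma$ is faithful, Proposition \ref{absorb}(2) gives $u\in\CC e$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{SecProof}

Condition \eqref{N} holds by Proposition \ref{nonzero}. Let $Z=\At\Tens\At$ and $e=\alpha(p)\beta(p)\in\M(Z)$. The $G$-morphism $\At\to\Wt$, $(a,\lambda)\mapsto(\I\tens a,\lambda)$, preserves $p$, so $e\neq0$. The $\Tens$-square of the projection $\At\to\CC$ is a $G$-morphism $\chi:Z\to\CC$ with $\chi(e)=0$. We have $U^*U=UU^*=\I\tens p$ and
\begin{equation}\label{U}
(\id\tens\rho^{\At})U=U_{12}V_{13},\qquad(\Deltahat\tens\id)U=U_{23}U_{13}.
\end{equation}
Hence
\[
\Rt=U_{1\alpha}^*U_{2\beta}^*U_{1\alpha}U_{2\beta}
\]
is a unitary of the corner of $\M(\Ahat\tens\Ahat\tens Z)$ with unit $\I\tens\I\tens e$, and $U_{1\alpha}U_{2\beta}=U_{2\beta}U_{1\alpha}\Rt$.

Now consider $Z\Tens Z$, the product of four copies of $\At$. By Proposition \ref{comm} each $\iota_k(p)$ commutes with each $\iota_l(\At)$. So does the projection
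\[
P=\iota_1(p)\iota_2(p)\iota_3(p)\iota_4(p)=\alpha^{ZZ}(e)\beta^{ZZ}(e).
\]
For $m=1,2$ and $k=1,\dots,4$ let
\[
U_{m,k}=[(\id\tens\iota_k)U]_{m3}\,P_3\in\M(\Ahat\tens\Ahat\tens(Z\Tens Z)).
\]
These are unitaries of the corner with unit $P_3$. Put
\[
C(k,l)=U_{1,k}^*U_{2,l}^*U_{1,k}U_{2,l}.
\]

By \eqref{U} the last leg of $(\id\tens\iota_k)U\cdot(\id\tens\iota_l)U^*$ is invariant, in any product which contains the $k$-th and the $l$-th factor. We apply this to the product of the last three factors. Proposition \ref{comm} shows that $w=U_{2,2}U_{2,4}^*$ commutes with $U_{1,1}$. Since $U_{2,2}=wU_{2,4}$,
\[
C(1,2)=U_{1,1}^*U_{2,4}^*\,w^*U_{1,1}w\,U_{2,4}=C(1,4).
\]
In the same way, using the first three factors, $w'=U_{1,1}U_{1,3}^*$ commutes with $U_{2,4}$, and
\[
C(1,4)=U_{1,3}^*\,w'^*U_{2,4}^*w'\,U_{1,3}U_{2,4}=C(3,4).
\]
On the other hand,
\[
C(1,2)=(\id\tens\alpha^{ZZ})(\Rt)\,\beta^{ZZ}(e)_3,\qquad
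C(3,4)=\alpha^{ZZ}(e)_3\,(\id\tens\beta^{ZZ})(\Rt).
\]
Therefore every slice $u=(\omega\tens\id)\Rt$, $\omega\in(\Ahat\tens\Ahat)^*$, satisfies \eqref{uu}. By Proposition \ref{scalar} all these slices lie in $\CC e$. It follows that $\Rt=R\tens e$, where $R=(\id\tens\mu)\Rt$ for any state $\mu$ of $Z$ with $\mu(e)=1$. The element $R\in\M(\Ahat\tens\Ahat)$ is unitary and satisfies \eqref{RU}. It is unique because $e\neq0$.

It remains to verify \eqref{R}. The computation is that of \cite[Section 9]{W}, carried out in the corner determined by $e$. There the elements $U_{m\alpha}$ and $U_{m\beta}$ are unitary and can be cancelled. Repeated use of \eqref{RU} gives
\begin{align*}
U_{2\alpha}U_{1\alpha}U_{3\beta}&=U_{3\beta}U_{2\alpha}U_{1\alpha}R_{23}R_{13},\\
U_{1\alpha}U_{3\beta}U_{2\beta}&=U_{3\beta}U_{2\beta}U_{1\alpha}R_{12}R_{13}.
\end{align*}
Applying $\Deltahat$ to the first and to the second leg of \eqref{RU}, we get the same equalities with $(\Deltahat\tens\id)R$ in place of $R_{23}R_{13}$ and $(\id\tens\Deltahat)R$ in place of $R_{12}R_{13}$. This proves the first two relations of \eqref{R}. Applying $\rho^Z$ to the last leg of \eqref{RU} and numbering the new leg by $3$, we get
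\[
U_{1\alpha}U_{2\beta}V_{13}V_{23}=U_{2\beta}U_{1\alpha}V_{23}V_{13}R_{12}.
\]
By \eqref{RU} this is the third relation.

Finally, the morphism $\At\Tens\At\to A\Tens A$ carries \eqref{RU} to \eqref{RH}. If $A\Tens A\neq0$, then \eqref{RH} determines $R$. \qed

\section{Comparison with the braided tensor product}
\label{SecCompare}

\begin{proof}[Proof of Theorem \ref{compare}]
If $X$ or $Y$ is zero, then so are all the algebras involved. Let $X,Y\neq0$.

\medskip\noindent{\it Step 1. A representation of $X\Tens Y$.}
Represent the non-zero algebra $W\Tens W$ faithfully. By Proposition \ref{comm}, $\alpha(K\tens\I)$ commutes with $\beta(W)$, and $\beta(K\tens\I)$ commutes with $\alpha(W)$. So the Hilbert space has the form $\ell^2\tens\ell^2\tens L$ with $L\neq0$, and
\[
\alpha(k\tens a)=k\tens\I\tens j_1(a),\qquad\beta(k\tens a)=\I\tens k\tens j_2(a)
\]
for some representations $j_1,j_2$ of $A$ on $L$. We apply the $\Tens$-square of the $G$-morphism $A\ni a\mapsto\I\tens a\in\M(W)$ to \eqref{RH}. This gives $V_{1j_1}V_{2j_2}=V_{2j_2}V_{1j_1}R_{12}$.

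Let $\sigma_X,\sigma_Y$ be faithful representations of $X,Y$ on $\ell^2$, and let
\[
t=\bigl((\sigma_X\tens\id)\rho^X\bigr)\Tens\bigl((\sigma_Y\tens\id)\rho^Y\bigr):X\Tens Y\longrightarrow W\Tens W.
\]
By \eqref{nat},
\begin{equation}\label{t}
t(\alpha(x))=[(\sigma_X\tens j_1)\rho^X(x)]_{13},\qquad t(\beta(y))=[(\sigma_Y\tens j_2)\rho^Y(y)]_{23}.
\end{equation}
In particular, by Proposition \ref{absorb}(1), the morphisms $\alpha^{XY}$ and $\beta^{XY}$ are injective for all non-zero $X$ and $Y$.

\medskip\noindent{\it Step 2. Proof of (1).}
Let $N=A\Tens X\Tens Y\Tens A$. By Step 1 the morphism $1_A\Tens\id\Tens\id\Tens1_A:X\Tens Y\to N$ is injective. For $x\in X$ and $y\in Y$ consider the following elements of $\M(\Kom(H')\tens\Kom(H')\tens N)$:
\begin{align*}
x'&=[(\pi'\tens\iota_2)\flip\rho^X(x)]_{13},&S_1&=[(\pihat'\tens\iota_1)V]_{13},\\
y'&=[(\pi'\tens\iota_3)\flip\rho^Y(y)]_{23},&S_2&=[(\pihat'\tens\iota_4)V]_{23}.
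\end{align*}
Put $R'=(\pihat'\tens\pihat')R$. By \eqref{RH}, $S_1S_2=S_2S_1R'_{12}$.

Let $V'=[(\pihat'\tens\id)V]_{14}$. The action of $G$ on the last leg sends $S_1$ to $S_1V'$, and by \eqref{antiHeis} it sends $x'$ to $V'^*x'V'$. The same computation is valid in $A\Tens X$. So $\widetilde x=S_1x'S_1^*$ comes from an element with invariant last leg in $A\Tens X$. Likewise $\widetilde y=S_2y'S_2^*$ comes from an element with invariant last leg in $Y\Tens A$. By Proposition \ref{comm}, $\widetilde x$ commutes with $S_2$ and $\widetilde y$, and $\widetilde y$ commutes with $S_1$. For $S=S_2S_1=S_1S_2R'^*_{12}$ we find
\[
S^*\widetilde xS=x',\qquad S^*\widetilde yS=R'_{12}\,y'R'^*_{12}.
\]
These two elements therefore commute. Define representations of $A$ on $H'\tens H'$ by $k_1(a)=\pi'(a)\tens\I$ and $k_2(a)=R'(\I\tens\pi'(a))R'^*$. Since $X\Tens Y\to N$ is injective, we have shown that the algebras
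\[
X_1=(\alpha\tens k_1)\rho^X(X),\qquad Y_2=(\beta\tens k_2)\rho^Y(Y)
\]
commute in $\M((X\Tens Y)\tens K')$, where $K'=\Kom(H'\tens H')$. This is a braided commutation relation of the kind studied in \cite{RT}.

We finish with the Podle\'s condition, as in \cite{NV,MRW1,RT}. It gives $X_1(\I\tens K')=\alpha(X)\tens K'$ and $Y_2(\I\tens K')=\beta(Y)\tens K'$. Hence
\[
\alpha(X)\beta(Y)\tens K'=X_1Y_2(\I\tens K')=Y_2X_1(\I\tens K')=\beta(Y)\alpha(X)\tens K'.
\]
Slicing the last leg we get $\alpha(X)\beta(Y)=\beta(Y)\alpha(X)$. So this space is a $\cst$-algebra.

\medskip\noindent{\it Step 3. Proof of (2), (3) and (4).}
By Theorem \ref{MRW} there is a faithful representation $t_R$ of $X\Tens_RY$ such that $t_R(\alpha_R(x))$ and $t_R(\beta_R(y))$ are the right hand sides of \eqref{t}. Thus $t(X\boxdot Y)=t_R(X\Tens_RY)$, and $\Phi^{XY}=t_R^{-1}\circ t$ has the properties required in (2). It is unique because the products $\alpha(x)\beta(y)$ span a dense subspace.

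If $\Tens$ has Property 2, then $t$ is injective, and (3) follows.

If $\Tens$ has Property 1, then $X\boxdot Y=X\Tens Y$, and \eqref{t} gives $\Phi\circ\alpha=\alpha_R$ and $\Phi\circ\beta=\beta_R$. Equivariance, naturality and compatibility with the constraints are equalities of morphisms defined on products of at most three objects. In each case both sides have the same composition with every $\iota_k$, by \eqref{nat} and the equivariance of $\iota_k$. By Property 1 the two sides are equal.
\end{proof}

\section{Remarks on the assumptions}
\label{SecEx}

The first example shows that Theorem \ref{main} fails if its assumptions are omitted or replaced by Property 1. Note that there are quantum groups which are not quasitriangular. For the dual of a finite non-abelian group $\Ahat$ is commutative, and the third relation of \eqref{R} would force $A$ to be commutative.

\begin{Prop}
For every $G$ there is a monoidal structure on $\cst_G$ with Property 1.
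\end{Prop}

\begin{proof}
We imitate the wedge sum of pointed spaces. For $X\in\cst_G$ let $\Omega(X)=\Mor_G(X,\CC)$. This is a closed, possibly empty, subset of the space of characters of $X$. Let $X^\flat=C_0(\Omega(X))$ with the trivial action. The Gelfand map $q_X:X\to X^\flat$ is a $G$-morphism. Composition with $\varphi\in\Mor_G(X,X')$ is a continuous map $\Omega(X')\to\Omega(X)$. So $X\mapsto X^\flat$ is a functor and $q$ is natural. Put
\[
S=(X^\flat\tens Y)\oplus(X\tens Y^\flat),
\]
where $G$ acts on $Y$ in the first summand and on $X$ in the second. The formulae
\[
\alpha(x)=(q_X(x)\tens\I,\,x\tens\I),\qquad\beta(y)=(\I\tens y,\,\I\tens q_Y(y))
\]
define $G$-morphisms into $S$ with commuting ranges. Let $X\Tens Y=\alpha(X)\beta(Y)\subset S$. The Podle\'s conditions for $Y$ and for $X$, used in turn, give $\rho^S(X\Tens Y)(\I\tens A)=(X\Tens Y)\tens A$. So $X\Tens Y\in\cst_G$. It is functorial because $S$ is, and $\CC$ is a unit.

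The algebra $X\Tens Y$ is the separated completion of the algebraic tensor product for the seminorm
\[
\max\Bigl\{\sup_{\chi\in\Omega(X)}\|(\chi\tens\id)z\|,\ \sup_{\chi'\in\Omega(Y)}\|(\id\tens\chi')z\|\Bigr\}.
\]
The set $\Omega(X\Tens Y)$ consists of the characters $\chi\tens\chi'$ with $\chi\in\Omega(X)$, $\chi'\in\Omega(Y)$. Hence $(X\Tens Y)\Tens Z$ and $X\Tens(Y\Tens Z)$ are separated completions of the algebraic tensor product of $X,Y,Z$ for the same seminorm. It is the supremum of the norms of the elements obtained by applying invariant characters to two of the three factors. The identity map extends to an equivariant associativity constraint, and the coherence axioms are inherited from the algebraic tensor product.
\end{proof}

The second example shows that Property 2 cannot be replaced by Property 3 in Corollary \ref{bij}.

\begin{Prop}
Let $G$ be quasitriangular and $A\neq\CC$. Then there is a monoidal structure on $\cst_G$ with Properties 1 and 3 such that $A\Tens A=0$.
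\end{Prop}

\begin{proof}
Call $X\in\cst_G$ \emph{pointed} if there is a $G$-morphism from $X$ to a non-zero algebra with the trivial action. Fix an $R$-matrix $R$. Put $X\Tens Y=X\Tens_RY$ if $X$ or $Y$ is pointed, and $X\Tens Y=0$ otherwise. The source of a $G$-morphism with pointed target is pointed. So $\Tens$ becomes a functor if we use $\varphi\Tens_R\psi$ when one of the two targets is pointed, and the unique morphism to $0$ otherwise.

The algebra $X\Tens Y$ is pointed if and only if both $X$ and $Y$ are. One direction follows by composing with $\alpha$ and $\beta$, the other from functoriality and Property 3 of $\Tens_R$. Hence every bracketing of $X_1\Tens\dots\Tens X_n$ is the corresponding $\Tens_R$-product if at most one factor is not pointed, and is zero otherwise. So $\Tens$ is a monoidal structure. It clearly has Properties 1 and 3.

If $j$ were a $G$-morphism from $A$ to a non-zero algebra with the trivial action, then $(\id\tens j)V\cdot V_{13}=(\id\tens j)V$. This would give $V=\I$ and $A=\CC$. So $A$ is not pointed, and $A\Tens A=0$.
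\end{proof}

Nor can Property 2 be replaced in Corollary \ref{bij} by the absence of zero divisors. For a classical group $G$, the maximal tensor product with the diagonal action has Property 1 and no zero divisors. Its $R$-matrix is $\I$, and $\Phi$ is the quotient map onto the minimal tensor product.

One question remains. We do not know whether Property 1 can be omitted from Corollary \ref{bij}. Under Property 2 alone, Theorem \ref{compare} embeds $X\Tens_RY$ non-degenerately into $\M(X\Tens Y)$, but we have not proved that the image is $X\Tens Y$.

\section{Left actions}
\label{SecLeft}

A left action of $G$ is a right action of the opposite quantum group $(A,\flip\circ\Delta)$. Passing to the opposite group replaces $V$ by $V^*$ and $R$ by $R^*$; see \cite[Sections 3 and 14]{W}. So all our results hold for the category of $\cst$-algebras with left actions of $G$, with \eqref{RH} replaced by
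\[
V_{2\beta}V_{1\alpha}=R_{12}V_{1\alpha}V_{2\beta}
\]
and with the same change in \eqref{RU}.

\end{document}
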